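\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\integers}{\mathbb Z}
\newcommand{\rationals}{\mathbb Q}
\newcommand{\reals}{\mathbb R}
\newcommand{\SL}{\mathrm{SL}_2(\integers)}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cmin}{\mathbf{min}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\ve}{\mathbf{e}}

\title[Universal geometric coefficients: a short proof]{Universal geometric coefficients for the once-punctured torus: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{13F60}

\begin{document}

\begin{abstract}
We give a short, elementary proof of Reading's description of the universal geometric coefficients for the once-punctured torus, treating $\integers$, $\rationals$, and $\reals$ together.
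After any sequence of mutations, each entry of each coefficient row is a difference of two absolute values plus a bounded step function.
Independence follows by separating these two parts according to their growth, and spanning follows by a descent.
The proof uses neither curves on surfaces nor the mutation fan.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Universal geometric coefficients for an exchange matrix $B$ are coefficients from which all other geometric coefficients for $B$ arise by a unique specialization.
Extending a finite-type construction of Fomin and Zelevinsky \cite{ca4}, Reading defined them in \cite{universal} and constructed them for a family of marked surfaces in \cite{unisurface}.
He then settled the once-punctured torus, which lies outside that family, in \cite[Theorem~1.1]{unitorus}.
The purpose of this paper is to give a simpler proof of that theorem, which we now state.
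An integer vector is \newword{primitive} if the greatest common divisor of its entries is $1$.

\begin{theorem}\label{main}
Let $B=\begin{bsmallmatrix*}[r]0&2&-2\\-2&0&2\\2&-2&0\end{bsmallmatrix*}$.
The following rows are universal geometric coefficients for $B$ over $\integers$ and over $\rationals$.
\begin{enumerate}
\item[(1)] For each primitive $(a,b)$ with $a\ge0$ and $b>0$, the three cyclic permutations of $[1-b,\,a+1,\,b-a-1]$.
\item[(2)] For each primitive $(a,b)$ with $a>0$ and $b\ge0$, the three cyclic permutations of $[-1-b,\,a-1,\,b-a+1]$.
\item[(3)] Each primitive vector in the plane $x+y+z=0$.
\end{enumerate}
Universal geometric coefficients over $\reals$ are obtained by replacing \textup{(3)} with
\begin{enumerate}
\item[($3'$)] One nonzero vector, chosen arbitrarily, on each ray in the plane $x+y+z=0$.
\end{enumerate}
\end{theorem}

The proof in \cite{unitorus} classifies the allowable curves in the torus, computes their shear coordinates, and verifies the Null Tangle Property, with separate arguments for spiraling curves and closed curves.
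The theory in \cite{unisurface} then gives the result over $\integers$ and $\rationals$.
The real case further requires the mutation fan, normalized shear coordinates of dense curves, and Diophantine lemmas.

Here we work with one function, $|b|-|a|+\varepsilon$ with $\varepsilon\in\{-1,0,1\}$, which gives every entry of every row.
Mutations act on $(a,b)$ through $\SL$ (Section~\ref{coord sec}).
Under the substitution $a\mapsto a+nb$, the absolute values grow linearly while $\varepsilon$ stays bounded.
A relation among the rows therefore splits into a relation among absolute values and a relation among step functions, and both are trivial (Section~\ref{indep sec}).
A descent on one coordinate gives spanning (Section~\ref{basis sec}).
The only result we quote, apart from standard generators for $\SL$, is the general reformulation of universality in Theorem~\ref{basis univ}.

Several ingredients have earlier sources.
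Fock and Goncharov \cite[Section~2.2]{FG} describe the piecewise-linear action of the modular group on $\reals^3$.
N\'ajera Ch\'avez \cite{Najera} describes the $\mathbf g$-vectors, which are the rows in (1), by Farey triples, and Akagi and Chen \cite{AC} give another derivation.
For $\varepsilon=0$, our formula is the familiar expression of a shear coordinate as a difference of intersection numbers, and the growth of intersection numbers under Dehn twists is classical \cite{FLP}.
Iterating a fixed mutation map to prove independence appears in \cite[Section~6]{unitorus} and, in affine type, in \cite{RS}.
Our descent takes the place of the decomposition into Farey triangles and rays in \cite[Section~7]{unitorus}.
The simplification comes from writing all three families of rows in a form that allows them to be separated by growth.

\section{Universal geometric coefficients}\label{back sec}
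In this section, we recall the criterion for universality and restate it for our matrix $B$ in terms of a group with two generators.
Throughout, $R$ is $\integers$, $\rationals$, or $\reals$.

An \newword{extended exchange matrix} consists of $B$ and a possibly infinite family of \newword{coefficient rows} in $R^3$.
It is \newword{universal over $R$}, and its coefficient rows are \newword{universal geometric coefficients}, if its cluster algebra has a unique coefficient specialization to every cluster algebra of geometric type over $R$ with exchange matrix $B$.
See \cite[Sections~2--3]{universal}.

The mutation $\mu_k$ negates the entries in row $k$ and column $k$, and adds $\sgn(b_{kj})\max(b_{ik}b_{kj},0)$ to each other entry $b_{ij}$.
For $\va\in\reals^3$, write $\langle\va\rangle$ for $B$ with the row $\va$ appended.
Each finite sequence of mutations defines a \newword{mutation map} $\eta$, which sends $\va$ to the last row of the mutated matrix $\langle\va\rangle$.
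A finite formal sum $\sum_ic_i\va_i$ is a \newword{$B$-coherent linear relation} if
\begin{equation}\label{coherent}
\sum_ic_i\,\eta(\va_i)=\zero\qquad\text{and}\qquad\sum_ic_i\,\cmin(\eta(\va_i),\zero)=\zero
\end{equation}
for every mutation map $\eta$, where $\cmin$ is taken entrywise.
A family $(\vb_i)$ in $R^3$ is an \newword{$R$-basis for $B$} if it has two properties, both with coefficients $c_i\in R$:
\begin{itemize}
\item (Independence.) If $\sum_ic_i\vb_i$ is $B$-coherent, then every $c_i$ is zero.
\item (Spanning.) For each $\va\in R^3$, some expression $\va-\sum_ic_i\vb_i$ is $B$-coherent.
\end{itemize}
The basis is \newword{positive} if the $c_i$ in the second property are nonnegative.
The following is \cite[Theorem~4.4]{universal}, which holds for every exchange matrix.

\begin{theorem}\label{basis univ}
An extended exchange matrix is universal over $R$ exactly when its coefficient rows form an $R$-basis for $B$.
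\end{theorem}

Let $G$ be the group generated by the maps $\rho[x,y,z]=[y,z,x]$ and
\[
\tau[x,y,z]=\begin{cases}[-x,\;z,\;y+2x]&\text{if }x\ge0,\\ [-x,\;z+2x,\;y]&\text{if }x\le0.\end{cases}
\]
We have $\rho^3=\tau^2=1$.
Both maps preserve $R^3$, preserve the sum of the coordinates, and commute with positive scaling.

\begin{lemma}\label{group}
The sum $\sum_ic_i\va_i$ is $B$-coherent if and only if \eqref{coherent} holds for every $\eta\in G$.
In particular, $G$ takes $B$-coherent relations to $B$-coherent relations.
\end{lemma}
\begin{proof}
A cyclic relabeling of the indices $1,2,3$ fixes $B$ and turns $\langle\va\rangle$ into $\langle\rho\va\rangle$.
The mutation $\mu_1$ and the transposition of the indices $2$ and $3$ each negate $B$, and performed in this order they turn $\langle\va\rangle$ into $\langle\tau\va\rangle$.
Thus $\mu_k\langle\va\rangle$ is a relabeling of $\langle\tau\rho^{k-1}\va\rangle$.
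Mutation commutes with relabeling, provided the index of mutation is relabeled too.
By induction on length, each mutation map agrees with an element of $G$ up to a final permutation of coordinates, and conversely.
Such a permutation does not affect \eqref{coherent}.
\end{proof}

The next lemma is a form of \cite[Proposition~5.9]{universal}.

\begin{lemma}\label{orthant}
Suppose that for each $g\in G$, the vectors $g\vb_1,\ldots,g\vb_m$ lie in a common closed orthant.
If $\va=\sum_ic_i\vb_i$ with all $c_i\ge0$, then $\va-\sum_ic_i\vb_i$ is $B$-coherent.
\end{lemma}
\begin{proof}
The maps $\rho$ and $\tau$ are linear on each closed orthant, so $g\va=\sum_ic_i\,g\vb_i$ by induction on the length of a word for $g$.
The map $\cmin(\,\cdot\,,\zero)$ is also linear on each closed orthant, which gives the second equation in \eqref{coherent}.
\end{proof}

\section{Explicit coordinates}\label{coord sec}
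In this section, we write the rows of Theorem~\ref{main} by a single formula and compute the action of $G$ on them.

A \newword{label} is a pair $(s,v)$ in which either $s=\pm1$ and $v\in\integers^2$ is primitive, or $s=0$ and $v\in\reals^2$ is nonzero.
Define half-open quadrants
\[Q_1=Q_0=\{(a,b):a\ge0,\ b>0\},\qquad Q_{-1}=\{(a,b):a>0,\ b\ge0\},\]
and let $\chi_s$ be the indicator function of $Q_s\cup-Q_s$.
The maps
\[P(a,b)=(-a-b,\,a)\qquad\text{and}\qquad J(a,b)=(-b,\,a)\]
generate $\SL$ and satisfy $P^3=1$ and $J^2=-1$.
For each label, set
\begin{align}
f_s(a,b)&=|b|-|a|+s-2s\chi_s(a,b),\label{f def}\\
\Gamma_s(v)&=[f_s(v),\,f_s(Pv),\,f_s(P^2v)].\notag
\end{align}
Then $\Gamma_s(-v)=\Gamma_s(v)$ and $\Gamma_s(Pv)=\rho\Gamma_s(v)$.
Also $\Gamma_0(tv)=|t|\Gamma_0(v)$ for $t\neq0$.

\begin{proposition}\label{rows}
The rows in \textup{(1)}, \textup{(2)}, and \textup{(3)} are respectively the vectors $\Gamma_1(v)$, $\Gamma_{-1}(v)$, and $\Gamma_0(v)$, as $\pm v$ runs over antipodal pairs of primitive vectors.
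Every nonzero real vector in the plane $x+y+z=0$ has the form $\Gamma_0(v)$.
The coordinates of $\Gamma_s(v)$ sum to $s$.
\end{proposition}
\begin{proof}
The map $P$ acts on slopes by $t\mapsto-1/(1+t)$.
It cyclically permutes the intervals $(0,\infty]$, $(-1,0]$, $(-\infty,-1]$, and does the same when each interval is closed at its other end instead.
Hence, for each $s$ and each $v\ne0$, exactly one of the six vectors $\pm v,\pm Pv,\pm P^2v$ lies in $Q_s$.
Since $P^2(a,b)=(b,-a-b)$, we obtain
\begin{equation}\label{chart}
\Gamma_s(a,b)=[b-a-s,\;s-b,\;a+s]\qquad\text{for }(a,b)\in Q_s,
\end{equation}
and the remaining values of $\Gamma_s$ are the cyclic permutations of these.
This proves the last assertion and accounts for (1) and (2).
A nonzero vector with coordinate sum zero has a cyclic permutation $[x,y,z]$ with $y<0\le z$.
That permutation is $\Gamma_0(z,-y)$, and it is primitive exactly when $(z,-y)$ is.
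\end{proof}

\begin{proposition}\label{equivariant}
Each $g\in G$ has a matrix $M\in\SL$ such that $g\Gamma_s(v)=\Gamma_s(Mv)$ for all labels $(s,v)$.
Every $M\in\SL$ arises in this way.
\end{proposition}
\begin{proof}
We already know that $\rho$ corresponds to $P$, so it suffices to show that $\tau\Gamma_s(v)=\Gamma_s(Jv)$.
Because $\tau^2=1$ and $\Gamma_s$ is even, this identity for $v$ implies the identity for $-v$ and for $\pm Jv$.
We may therefore take $v=(a,b)\in Q_s$.
One of $(a,b-a)$ and $(a-b,b)$ then lies in $Q_s$.

If $(a,b-a)\in Q_s$, then $b-a-s\ge0$, using integrality when $s=1$.
By \eqref{chart},
\[\tau\Gamma_s(v)=[a-b+s,\;a+s,\;b-2a-s]=\rho\Gamma_s(a,b-a)=\Gamma_s(-b,a).\]
If $(a-b,b)\in Q_s$, then $b-a-s\le0$, using integrality when $s=-1$.
By \eqref{chart},
\[\tau\Gamma_s(v)=[a-b+s,\;2b-a-s,\;s-b]=\rho^2\Gamma_s(a-b,b)=\Gamma_s(b,-a).\]
In both cases the result is $\Gamma_s(Jv)$.
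\end{proof}

\section{Independence}\label{indep sec}
In this section, we prove independence for all three rings at once.

\begin{proposition}\label{independent}
Let $(s_i,v_i)$ be finitely many labels, with $v_i$ and $v_j$ not parallel whenever $i\neq j$ and $s_i=s_j$.
If $\sum_ic_i\Gamma_{s_i}(v_i)$ is a $B$-coherent linear relation with real coefficients, then every $c_i$ is zero.
\end{proposition}
\begin{proof}
Summing the coordinates gives $\sum_ic_is_i=0$.
Take any $M\in\SL$ and write $Mv_i=(a_i,b_i)$.
Lemma~\ref{group} and Proposition~\ref{equivariant} give $\sum_ic_if_{s_i}(Mv_i)=0$, which by \eqref{f def} reads
\begin{equation}\label{key}
\sum_ic_i|b_i|-\sum_ic_i|a_i|=2\sum_ic_is_i\,\chi_{s_i}(a_i,b_i).
\end{equation}
For $u\in\reals^2$, define $\Phi(u)=\sum_ic_i|\det(u,v_i)|$.
The two sums on the left of \eqref{key} are the values of $\Phi$ at the primitive vectors $M^{-1}(1,0)$ and $M^{-1}(0,1)$.

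Given a primitive vector $u$, choose $M$ with $Mu=(1,0)$.
For each $n\in\integers$, the map $(a,b)\mapsto(a+nb,b)$ is in $\SL$, so \eqref{key} also holds with each $a_i$ replaced by $a_i+nb_i$.
The right side is bounded in $n$.
Dividing by $n$ and letting $n\to\infty$ gives $\Phi(u)=\sum_ic_i|b_i|=0$.
Thus $\Phi$ vanishes at every primitive vector, so both sides of \eqref{key} vanish for every matrix in $\SL$.
In particular, for $u$ and $M$ as above,
\begin{equation}\label{steps}
\sum_ic_is_i\,\chi_{s_i}(a_i+nb_i,\,b_i)=0\qquad\text{for all }n\in\integers.
\end{equation}

Let $c^+$ and $c^-$ be the coefficients attached to the labels $(1,\pm u)$ and $(-1,\pm u)$, taken to be zero if the label is absent.
These are the only labels with $s_i\neq0$ and $b_i=0$.
On the horizontal axis, $\chi_1=0$ and $\chi_{-1}=1$.
When $b_i\neq0$, the indicator in \eqref{steps} is $0$ for $n\ll0$ and $1$ for $n\gg0$.
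So \eqref{steps} says that $-c^-=0$ when $n\ll0$, and that $\sum_ic_is_i-c^+=0$ when $n\gg0$.
Hence $c^+=c^-=0$.
As $u$ was arbitrary, $c_i=0$ whenever $s_i\neq0$.

The remaining $v_i$ are pairwise nonparallel.
The function $\Phi$ is continuous and positively homogeneous, and it vanishes at primitive vectors, so it vanishes on $\reals^2$.
Near one of the remaining vectors $v_j$, every summand of $\Phi$ other than $c_j|\det(u,v_j)|$ is linear in $u$.
That summand is therefore linear near $v_j$ as well, which forces $c_j=0$.
\end{proof}

\section{A positive basis}\label{basis sec}
In this section, we establish spanning and finish the proof of Theorem~\ref{main}.
Let $\ve_1,\ve_2,\ve_3$ be the standard basis of $\reals^3$ and let $O$ be the nonnegative orthant.
From \eqref{f def} we compute
\begin{equation}\label{four}
\ve_1=\Gamma_1(1,-1),\quad\ve_2=\Gamma_1(1,0),\quad\ve_3=\Gamma_1(0,1),\quad[-1,0,1]=\Gamma_0(1,0).
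\end{equation}
The first assertion of the next lemma is an instance of the sign-coherence of $\mathbf g$-vectors \cite{DWZ}, which we check directly.

\begin{lemma}\label{signs}
For each $g\in G$, the vectors $g\ve_1$, $g\ve_2$, $g\ve_3$ lie in a common closed orthant.
So do $g\ve_2$ and $g[-1,0,1]$.
\end{lemma}
\begin{proof}
By Proposition~\ref{equivariant}, a given coordinate of $g\Gamma_s(v)$ is $f_s(Mv)$, with $M\in\SL$ independent of $(s,v)$.
At a primitive vector, $f_0$ and $f_1$ are integers differing by $1$, so they cannot have strictly opposite signs.
This proves the second assertion.

Any two of $(1,-1)$, $(1,0)$, $(0,1)$ have determinant $\pm1$.
If the first assertion fails, there are thus primitive vectors with $f_1(a,b)>0>f_1(c,d)$ and $|ad-bc|=1$.
Comparing $f_1$ with $f_0$ gives $|b|\ge|a|$ and $|c|\ge|d|$, so $b$ and $c$ are nonzero.
Now
\[1\ge|b||c|-|a||d|\ge\max\bigl(|c|(|b|-|a|),\ |b|(|c|-|d|)\bigr),\]
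so $|b|-|a|\le1$ and $|c|-|d|\le1$.
The signs of $f_1$ then force $\chi_1(a,b)=0$ and $\chi_1(c,d)=1$.
Since $b$ and $c$ are nonzero, this means $ab<0<cd$.
Then $ad$ and $bc$ are nonzero integers of opposite signs, contradicting $|ad-bc|=1$.
\end{proof}

\begin{lemma}\label{descent}
If the coordinates of $\va\in\reals^3$ sum to $h>0$, then the orbit $G\va$ contains either a vector in $O$ or a vector $[x,h,-x]$ with $x\le0$.
\end{lemma}
\begin{proof}
Suppose the orbit misses $O$.
Then $\va$ has both a negative and a positive coordinate, so the orbit contains vectors $[x,y,z]$ with $x\le0\le y$.
Among these, fix a value of $y$ that minimizes the integer $\lfloor y/h\rfloor$.
Let $X$ be the nonempty set of $x\le0$ such that $[x,y,h-x-y]$ is in the orbit.

Take $x\in X$ and put $z=h-x-y$.
If $z\le0$, then the orbit contains $\rho^2\tau\rho^2[x,y,z]=[x,-z,y+2z]$, and $0\le-z\le y-h$ contradicts the choice of $y$.
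So $z>0$, and the orbit contains
\[\tau\rho^2[x,y,z]=[-z,\;y,\;x+2z]\qquad\text{and}\qquad\rho\tau[x,y,z]=[z+2x,\;y,\;-x].\]
Both first coordinates are negative, the latter because the orbit misses $O$.
They are equal to $x+(y-h)$ and $x-(y-h)$.
Thus $X$ is closed under adding $\pm(y-h)$.
Since $X$ is bounded above, $y=h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We show that the listed rows form a positive $R$-basis, and then Theorem~\ref{basis univ} applies.
Over $\reals$, scaling rows by positive numbers does not affect this property, so we may assume that the rows in ($3'$) include those in (3).

Give each row a label as in Proposition~\ref{rows}.
Different rows in (3) or ($3'$) lie on different rays, so their vectors $v$ are not parallel.
Independence is thus Proposition~\ref{independent}.

For spanning, let $\va\in R^3$ have coordinate sum $h$.
If $h=0$, then $\va=c\vb$ for a row $\vb$ in (3) or ($3'$) and a nonnegative $c\in R$.
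Lemma~\ref{orthant} with $m=1$ shows that $\va-c\vb$ is $B$-coherent.

If $h>0$, then Lemma~\ref{descent} provides $g\in G$ such that $g\va$ is a nonnegative combination of $\ve_1,\ve_2,\ve_3$ or of $\ve_2$ and $[-1,0,1]$.
The coefficients are coordinates of $g\va$, so they lie in $R$.
The resulting relation is $B$-coherent by Lemmas~\ref{orthant} and~\ref{signs}.
By \eqref{four} and Propositions~\ref{rows} and~\ref{equivariant}, the map $g^{-1}$ takes these four vectors to rows in (1) and (3).
Applying $g^{-1}$ to the relation gives the required relation for $\va$.

If $h<0$, we use the linear involution $\iota[x,y,z]=[-x,-z,-y]$.
It satisfies $\iota\tau=\tau\iota$ and $\iota\rho=\rho^{-1}\iota$, and $\cmin(\iota\vb,\zero)$ is obtained from $\cmin(\vb,\zero)-\vb$ by swapping the last two coordinates.
By Lemma~\ref{group}, it preserves $B$-coherence.
It permutes the rows in (3), and it takes the rows in (1) for $(a,b)$ to the rows in (2) for $(b,a)$.
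Since $\iota\va$ has positive coordinate sum, applying $\iota$ to the relation for $\iota\va$ completes the proof.
\end{proof}

\section{Extensions}
The proof works without change when $R$ is any subfield of $\reals$.
In that case, ($3'$) consists of one nonzero vector of $R^3$ on each ray in the plane $x+y+z=0$ that contains such a vector.

The Null Tangle Property of the once-punctured torus can be recovered from the positive basis, reversing the order of deduction in \cite{unitorus}.
Indeed, the rows in (1)--(3) are the shear coordinates of the allowable curves \cite[Proposition~5.1]{unitorus}, and the property is equivalent to these coordinates forming a positive basis over $\integers$ or $\rationals$ \cite[Theorem~7.3]{unisurface}.
The same property has been proved for the four-punctured sphere \cite{unisphere} and for the torus with one boundary component and one marked point \cite{Copher}.
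Curves on both surfaces are described in terms of slopes, and it would be interesting to know whether an analogue of \eqref{f def} shortens those proofs as well.

\end{document}
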